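\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=1.45in]{geometry}
\usepackage[hidelinks,unicode=true]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathrm{W}_2}
\title[On the Wasserstein estimate for rigid diffusions]{On the Wasserstein estimate via coupling\\for rigid curved diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
  Chafa\"i and Fathi deduced cutoff for Langevin diffusions whose curvature
  matches their spectral gap from a two-sided bound on the Wasserstein
  distance to equilibrium. Their lower bound goes through the Bochner formula,
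  a Gaussian splitting theorem, and the explicit law of an Ornstein--Uhlenbeck
  projection. We prove the same theorem, with the same hypotheses and
  constants, without these tools. The contraction of the synchronous coupling,
  which gives the upper bound, also forces the length of the gradient of a
  first eigenfunction to stay below its own average. The lower bound then
  requires only a mean and a variance. The Riemannian version follows in the
  same way, with no splitting of the manifold.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction and main results}

\subsection{Langevin diffusions with uniformly convex potential}

Fix a $\mathcal{C}^2$ function $V:\RR^d\to\RR$ with
$\mathrm{Hess}(V)\geq\rho\mathrm{I}_d$ for some $\rho>0$, normalized so that
$\dd\mu=\ee^{-V}\dd x$ has mass one. Given a standard Brownian motion $B$ in
$\RR^d$, we write $X^x$ for the solution of
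\begin{equation}\label{eq:sde}
  X^x_t=x-\int_0^t\nabla V(X^x_s)\,\dd s+\sqrt{2}B_t,\quad t\geq0.
\end{equation}
The same $B$ drives every starting point $x$, which is the synchronous
coupling\footnote{The equation is solved path by path, for all $x$ at once.
  Indeed $Z=X^x-\sqrt2B$ solves the locally Lipschitz ordinary differential
  equation $Z'=-\nabla V(Z+\sqrt2B)$, and does not explode since convexity
  gives $Z\cdot Z'\leq|Z|\,|\nabla V(\sqrt2B)|$.}. The semigroup
$P_t\varphi(x)=\EE\varphi(X^x_t)$ leaves $\mu$ invariant, and its generator
$\LL=\Delta-\nabla V\cdot\nabla$ is self-adjoint in $L^2(\mu)$, with Dirichlet
form $\int|\nabla\varphi|^2\dd\mu$, see \citet[Ch.~2]{Roy07} or
\citet[Ch.~3]{BGL14}. Let $\lambda_1>0$ be the spectral gap, and set
$E_1=\ker(\LL+\lambda_1)$ and $k_1=\dim(E_1)$. We call $f\in E_1$
\emph{normalized} when $\int f^2\dd\mu=1$.

Three standard facts make up the setting, here as in \citet{CF25}. They hold
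whether or not $\lambda_1=\rho$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For $\varphi\in L^2(\mu)$, we have
  $P_t\varphi\to\int\varphi\,\dd\mu$ in $L^2(\mu)$ as $t\to\infty$. A
  normalized $f\in E_1$ satisfies $P_tf=\ee^{-\lambda_1t}f$ almost everywhere,
  $\int f\dd\mu=0$, and $\int|\nabla f|^2\dd\mu=\lambda_1$. This is the
  spectral theorem.
\item\label{S2} Each $f\in E_1$ has a $\mathcal{C}^2$ version, which solves
  $\LL f=-\lambda_1f$ pointwise, see \citet[Th.~8.8 and 9.19]{GT01}. We always
  use this version.
\item\label{S3} The spectrum is discrete, so that $1\leq k_1<\infty$, see
  \citet[Prop.~6.7]{GMS15}.
\end{enumerate}

\subsection{The Wasserstein estimate}

We write $\WW(X^{x}_t,\mu)^2$ for the infimum of $\EE|X-Y|^2$ over the pairs
$(X,Y)$ such that $X$ has the law of $X^x_t$ and $Y$ has law $\mu$. Choose an
orthonormal basis $f_1,\ldots,f_{k_1}$ of $E_1$ and set
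\begin{equation}\label{eq:T}
  T=(f_1,\ldots,f_{k_1})
  \quad\text{and}\quad
  \Lambda(x)=|T(x)|^2=\sum_{i=1}^{k_1}f_i(x)^2.
\end{equation}
Two such bases differ by an orthogonal matrix, so $\Lambda$ is the same for
all of them. Our purpose is to give a simpler proof of the following result,
which is \citet[Th.~1.1]{CF25}.

\begin{theorem}[Chafa\"i--Fathi estimate]\label{th:main}
  Suppose that $\mathrm{Hess}(V)\geq\lambda_1\mathrm{I}_d$ on $\RR^d$. Then,
  for every $t\geq0$ and every non-empty $S\subset\RR^d$,
  \begin{multline}\label{eq:main}
    \frac{\ee^{-2\lambda_1t}}{\lambda_1}\sup_{x_0\in S}\Lambda(x_0)
    +\frac{k_1}{\lambda_1}\Bigl(1-\sqrt{1-\ee^{-2\lambda_1t}}\Bigr)^2\\
    \leq\sup_{x_0\in S}\WW(X^{x_0}_t,\mu)^2
    \leq\ee^{-2\lambda_1t}\sup_{x_0\in S}\int|x-x_0|^2\dd\mu(x).
  \end{multline}
  When $\mu$ is centered, we have in addition
  $\sup_{|x_0|\leq R}\Lambda(x_0)=\lambda_1R^2$ for every $R\geq0$.
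\end{theorem}

Applied to balls of radius of order $\sqrt d$, this is the estimate that
locates the cutoff at time $\log(d)/(2\lambda_1)$ in \citet{CF25}.

The idea of the proof is the following. The coupling shrinks distances at least
by the factor $\ee^{-\lambda_1t}$, and $P_t$ multiplies $f\in E_1$ by exactly
this factor. The two exponentials cancel, which leaves
\begin{equation}\label{eq:idea}
  |\nabla f|\leq P_t|\nabla f|
  \xrightarrow[t\to\infty]{}\int|\nabla f|\,\dd\mu.
\end{equation}
A function that lies below its average is constant, hence
$|\nabla f|=\sqrt{\lambda_1}$ for normalized $f$. This gives both the
Lipschitz constant of $T$ and the variance of $T(X^{x_0}_t)$. The two terms on
the left of \eqref{eq:main} then come from comparing the mean and the standard
deviation of $T(X^{x_0}_t)$ with their values at equilibrium.

\subsection{Rigidity without Gaussian factorization}

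The proof of the lower bound by \citet{CF25} has four stages. The integrated
Bochner formula shows that first eigenfunctions have zero Hessian. A Gaussian
factor of dimension $k_1$ is split off. The process $T(X_t)$ is identified as
an Ornstein--Uhlenbeck (OU) process. Finally, the Mehler formula is combined
with the formula for $\WW$ between Gaussian laws. The first two stages form the
rigidity theorem of \citet{CZ17}, for which \citet{DPF17} have a Euclidean
proof based on the Caffarelli contraction theorem.

The shortest earlier route that we know is the Euclidean Bochner computation
in \citet[Sec.~1.5]{CF25}, followed by the last two stages. This computation
differentiates the eigenvalue equation and integrates third derivatives by
parts on the whole space. It is brief, but for an eigenfunction whose behavior
at infinity is not yet known, it has to be justified by an approximation
argument.

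None of the four stages is needed below. The curvature assumption enters once,
through the contraction that the upper bound requires anyway. We estimate no
second derivative of an eigenfunction, we approximate no function, and we
identify no law.

Several ingredients have precedents. The constancy of $|\nabla f|$ is known: it
follows from \citet{CZ17}, and on RCD spaces it is part of
\citet[Prop.~3.2]{GKKO20}. The latter work already uses the inequality in
\eqref{eq:idea}, together with hypercontractivity, in order to place
$|\nabla f|$ in $L^4$, and obtains the constancy from the Bochner inequality.
Closest to \eqref{eq:idea} in spirit are \citet[Th.~2.1]{LMP24} on graphs and
\citet{Han21} on RCD spaces, who tie constant gradients to equality in
semigroup gradient bounds. Deriving such bounds from the synchronous coupling
is classical, see \citet{CG14}, and so is testing a coupling on an
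eigenfunction, see \citet{CW94}. Lower bounds on mixing from the mean and
variance of an eigenfunction are the method of \citet{Wil04}, and the
two-moment bound on $\WW$ that we use is a weak form of the one of
\citet{Gel90}. The limit that ends the proof is the Busemann function argument
familiar from \citet{CG71}. Our contribution is to observe that these
elementary devices give all of Theorem~\ref{th:main}. Its proof uses no result
from the works quoted in this subsection.

\subsection{Weighted Riemannian manifolds}

Let $(M,g)$ be a smooth connected complete Riemannian manifold without
boundary, with distance $d_M$, and let $\mu=\ee^{-V}\mathrm{vol}_g$ be a
probability measure, with $V$ smooth. Suppose that
\begin{equation}\label{eq:CD}
  \mathrm{Ric}+\mathrm{Hess}(V)\geq\rho g\quad\text{for some }\rho>0.
\end{equation}
The diffusion $X^x$ generated by $\LL=\Delta-\nabla V\cdot\nabla$ does not
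explode, and \ref{S1}--\ref{S3} remain valid. We keep the notation
\eqref{eq:T} and define $\WW$ with $d_M$. In place of the coupling we quote two
classical consequences of \eqref{eq:CD}: for smooth compactly supported
$\varphi$, and probability measures $\nu,\nu'$ with finite second moment,
\begin{equation}\label{eq:classical}
  |\nabla P_t\varphi|\leq\ee^{-\rho t}P_t|\nabla\varphi|
  \quad\text{and}\quad
  \WW(\nu P_t,\nu'P_t)\leq\ee^{-\rho t}\WW(\nu,\nu').
\end{equation}
See \citet{vRS05}, and for the weighted case \citet[Sec.~3.2 and 9.7]{BGL14}
or \citet[Sec.~2.3]{Wan14}. Our argument then recovers \citet[Th.~1.9]{CF25},
in which the statement about balls is the case $\Lambda(z)=0$ of the formula
below.

\begin{theorem}[Riemannian version]\label{th:riem}
  If \eqref{eq:CD} holds with $\rho=\lambda_1$, then \eqref{eq:main} holds for
  every $t\geq0$ and every non-empty $S\subset M$, with $d_M(x,x_0)$ in place
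  of $|x-x_0|$. In addition, for every $z\in M$ and $R\geq0$,
  \begin{equation}
    \sup_{d_M(x_0,z)\leq R}\Lambda(x_0)
    =\Bigl(\sqrt{\Lambda(z)}+\sqrt{\lambda_1}R\Bigr)^2.
  \end{equation}
\end{theorem}

\section{Further comments}

The proofs do not depend on the following remarks, which concern $\RR^d$.

\subsection{Recovering the Gaussian structure}

The structure that we bypass can be read off afterwards. Polarization in
Lemma~\ref{le:grad} gives $\nabla f_i\cdot\nabla f_j=\lambda_1\delta_{ij}$,
whence $k_1\leq d$. By the L\'evy characterization, the martingales
$\beta^i_t=\lambda_1^{-1/2}\int_0^t\nabla f_i(X_s)\cdot\dd B_s$ then form a
standard Brownian motion, and
\begin{equation}
  \dd T(X_t)=-\lambda_1T(X_t)\,\dd t+\sqrt{2\lambda_1}\,\dd\beta_t.
\end{equation}
This is the OU projection, which \citet{CF25} also use for total variation.
Moreover, the computation \eqref{eq:center} can be run with any law $\nu$ of
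mean $z$ and finite variance in place of $\mu$. It gives $\int f\dd\nu=f(z)$,
so every $f\in E_1$ is affine.

\subsection{The role of the equality between curvature and gap}

If we only have $\mathrm{Hess}(V)\geq\rho\mathrm{I}_d$ with $\rho<\lambda_1$,
then the right-hand side of \eqref{eq:key} acquires the factor
$\ee^{(\lambda_1-\rho)t}$, and the limit $t\to\infty$ is lost. The argument
therefore does not settle the stability question of \citet[Sec.~1.7]{CF25}.

\section{Proofs}

We abbreviate $\lambda=\lambda_1$ and $k=k_1$. Until Section~\ref{ss:riem}, we
work on $\RR^d$ and assume $\mathrm{Hess}(V)\geq\lambda\mathrm{I}_d$.

\subsection{Preliminaries on the coupling}

The noise cancels in $D_t=X^x_t-X^y_t$, so that
\[
  \frac{\dd}{\dd t}|D_t|^2
  =-2D_t\cdot\bigl(\nabla V(X^x_t)-\nabla V(X^y_t)\bigr)
  \leq-2\lambda|D_t|^2.
\]
Hence, along every path of $B$,
\begin{equation}\label{eq:contract}
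  |X^x_t-X^y_t|\leq\ee^{-\lambda t}|x-y|
  \quad\text{for all }x,y\in\RR^d\text{ and }t\geq0.
\end{equation}

\begin{lemma}[Gradient of constant length]\label{le:grad}
  If $f\in E_1$ is normalized, then $|\nabla f|=\sqrt\lambda$ everywhere.
\end{lemma}

\begin{proof}
  Set $u=|\nabla f|\in L^2(\mu)$ and $c=\int u\,\dd\mu$, and fix $h\in\RR^d$.
  By \eqref{eq:contract}, the curve $s\mapsto X^{x+sh}_t$ is Lipschitz with
  constant $\ee^{-\lambda t}|h|$, therefore
  \[
    |f(X^{x+h}_t)-f(X^x_t)|\leq\ee^{-\lambda t}|h|\int_0^1u(X^{x+sh}_t)\,\dd s.
  \]
  Taking expectations and using $P_tf=\ee^{-\lambda t}f$, we find, for almost
  every $x$,
  \begin{equation}\label{eq:key}
    |f(x+h)-f(x)|\leq|h|\int_0^1P_tu(x+sh)\,\dd s.
  \end{equation}
  As $t\to\infty$, we have $P_tu\to c$ in $L^2(\mu)$, and thus in
  $L^1_{\mathrm{loc}}(\dd x)$ since $\ee^{-V}$ is continuous and positive. By
  the Fubini theorem, the right-hand side of \eqref{eq:key} tends to $c|h|$ in
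  $L^1_{\mathrm{loc}}(\dd x)$. So $|f(x+h)-f(x)|\leq c|h|$ for almost every
  $x$, and for every $x$ by continuity. As $h$ is arbitrary,
  $u\leq c=\int u\,\dd\mu$. The continuous function $u$ is therefore equal to
  $c$, and $c^2=\int|\nabla f|^2\dd\mu=\lambda$.
\end{proof}

For a unit vector $a\in\RR^k$, the function $a\cdot T$ is a normalized element
of $E_1$, so it is $\sqrt\lambda$-Lipschitz. Taking the supremum over $a$ gives
\begin{equation}\label{eq:lip}
  |T(x)-T(y)|\leq\sqrt\lambda\,|x-y|.
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}

It is enough to prove \eqref{eq:main} for $S=\{x_0\}$ and then take suprema.
We write $X_t=X^{x_0}_t$.

\emph{Upper bound.} Let $Y\sim\mu$ be independent of $B$. Then $X^Y_t\sim\mu$,
and \eqref{eq:contract} gives
\[
  \WW(X_t,\mu)^2\leq\EE|X_t-X^Y_t|^2
  \leq\ee^{-2\lambda t}\int|x-x_0|^2\dd\mu(x).
\]

\emph{Lower bound.} Since $\LL f_i=-\lambda f_i$, the It\^o formula for
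$\ee^{\lambda t}f_i(X_t)$ reads
\begin{equation}\label{eq:ito}
  f_i(X_t)=\ee^{-\lambda t}f_i(x_0)
  +\sqrt2\int_0^t\ee^{-\lambda(t-s)}\nabla f_i(X_s)\cdot\dd B_s.
\end{equation}
By Lemma~\ref{le:grad}, the last term is centered, with variance
$2\lambda\int_0^t\ee^{-2\lambda(t-s)}\dd s=1-\ee^{-2\lambda t}$. Now let
$(X,Y)$ be any coupling of the law of $X_t$ with $\mu$. The random vectors
$N=T(X)-\ee^{-\lambda t}T(x_0)$ and $T(Y)$ are centered, with
\[
  \EE|N|^2=k(1-\ee^{-2\lambda t})
  \quad\text{and}\quad
  \EE|T(Y)|^2=k.
\]
Using \eqref{eq:lip}, then the centering, then the triangle inequality in
$L^2$, we obtain
\begin{align*}
  \lambda\,\EE|X-Y|^2
  &\geq\EE|T(X)-T(Y)|^2\\
  &=\ee^{-2\lambda t}|T(x_0)|^2+\EE|N-T(Y)|^2\\
  &\geq\ee^{-2\lambda t}\Lambda(x_0)
    +k\Bigl(1-\sqrt{1-\ee^{-2\lambda t}}\Bigr)^2.
\end{align*}
The infimum over couplings completes the proof of \eqref{eq:main}.

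\emph{Balls.} Let $f\in E_1$ be normalized and let $z\in\RR^d$. The vector
field $\nabla f/\sqrt\lambda$ is $\mathcal{C}^1$ and has length one, so its
integral curve $\gamma$ starting from $z$ is defined for all $r\geq0$, and
\begin{equation}\label{eq:curve}
  |\gamma(r)-z|\leq r
  \quad\text{and}\quad
  f(\gamma(r))=f(z)+\sqrt\lambda\,r.
\end{equation}
Since $k\geq1$, we may take $f=a\cdot T$, where $a$ is a unit vector such that
$a\cdot T(z)=|T(z)|$. Then $|T(\gamma(R))|\geq|T(z)|+\sqrt\lambda R$, and by
\eqref{eq:lip} no point of the ball does better. Thus
\begin{equation}\label{eq:ball}
  \sup_{|x_0-z|\leq R}\Lambda(x_0)=\bigl(|T(z)|+\sqrt\lambda R\bigr)^2.
\end{equation}
This is at least $\lambda R^2$, which already allows us to put $\lambda R^2$
in the lower bound of \eqref{eq:main}.

To get equality when $\mu$ is centered and $z=0$, we check that $T(0)=0$. For
any normalized $f\in E_1$, integrate the inequality
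$f(x)\geq f(\gamma(r))-\sqrt\lambda|x-\gamma(r)|$ against $\mu$. With
$\sigma^2=\int|x|^2\dd\mu$, the centering gives
$\int|x-\gamma(r)|^2\dd\mu\leq r^2+\sigma^2$, hence, by \eqref{eq:curve} and
the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:center}
  0=\int f\dd\mu\geq f(0)+\sqrt\lambda\Bigl(r-\sqrt{r^2+\sigma^2}\Bigr)
  \xrightarrow[r\to\infty]{}f(0).
\end{equation}
Applying this to $\pm f_1,\ldots,\pm f_k$ yields $T(0)=0$.\qed

\subsection{Proof of Theorem~\ref{th:riem}}\label{ss:riem}

The upper bound is the second inequality in \eqref{eq:classical} for
$\nu=\delta_{x_0}$ and $\nu'=\mu$.

Let $f\in E_1$ be normalized. Since $M$ is complete, $f$ is the limit in the
Sobolev space $H^1(\mu)$ of smooth compactly supported functions. The operator
$P_t$ is bounded on $L^2(\mu)$ and on $H^1(\mu)$, so the first inequality in
\eqref{eq:classical} extends to $f$. As $\rho=\lambda$, it reads
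$|\nabla f|\leq P_t|\nabla f|$ almost everywhere. Letting $t\to\infty$ gives
$|\nabla f|\leq\int|\nabla f|\,\dd\mu$, and so $|\nabla f|=\sqrt\lambda$
everywhere. Lemma~\ref{le:grad} and \eqref{eq:lip} thus hold on $M$.

By the It\^o formula, $\ee^{\lambda t}f_i(X_t)$ is a local martingale with
quadratic variation
\[
  2\int_0^t\ee^{2\lambda s}|\nabla f_i(X_s)|^2\dd s=\ee^{2\lambda t}-1.
\]
It is therefore a square-integrable martingale, and $f_i(X_t)$ has mean
$\ee^{-\lambda t}f_i(x_0)$ and variance $1-\ee^{-2\lambda t}$, as in
\eqref{eq:ito}. The Euclidean proof of the lower bound now applies with
$d_M(X,Y)$ in place of $|X-Y|$. Finally, a smooth unit vector field on a
complete manifold has global integral curves, so \eqref{eq:curve} and
\eqref{eq:ball} hold with $d_M$ as well.\qed

\end{document}
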